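# A short proof of the two-time correlation exponents for the KPZ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corwin, Ghosal and Hammond proved that the correlation of the narrow wedge KPZ equation at two times decays with exponent $1/3$ when the times are remote, and approaches one with exponent $2/3$ when they are adjacent. We give a short proof of both results. Time reversal and Bessel's inequality reduce the four bounds to two second-moment estimates. We prove these without line ensembles or one-point tail estimates. The proof also removes the large-time restriction from the remote lower bound.

## 1. Introduction

Let $\xi$ be space-time white noise. Let $Z(s,x;t,y)$ solve the stochastic heat equation $\partial_tZ=\frac12\partial_y^2Z+Z\xi$, started from $\delta_x$ at time $s$. The narrow wedge solution of the KPZ equation and its value at the origin are
$$F_t(y)=\log Z(0,0;t,y),\qquad H_t=F_t(0).$$
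Write $\rho(s,t)=\operatorname{Corr}(H_s,H_t)$.

**Theorem 1.** *For every $t_0>0$ there are $c,C\in(0,\infty)$ such that, whenever $s\ge t_0$ and $t-s\ge t_0$,*
$$c\,(s/t)^{1/3}\le \rho(s,t)\le C\,(s/t)^{1/3},\tag{1}$$
$$c\,(1-s/t)^{2/3}\le 1-\rho(s,t)\le C\,(1-s/t)^{2/3}.\tag{2}$$

This contains both main theorems of Corwin, Ghosal and Hammond [CGH], since their centring and scaling do not affect correlations. At the times $(t,\alpha t)$ with $\alpha>2$, (1) gives their Theorem 1.1. At the times $(t,(1+\beta)t)$ with $\beta<1/2$ and $\beta t>t_0$, (2) gives their Theorem 1.2.

### Previous work

Ferrari and Spohn [FS] derived these exponents non-rigorously for last passage percolation. Rigorous results for that model are due to Ferrari and Occelli [FO] and to Basu and Ganguly [BG].

For the narrow wedge KPZ equation, the only proof I know of is [CGH]. It uses the KPZ line ensemble and its Gibbs property [CH], the uniform one-point tail bounds of [CG1, CG2], the one-point limit theorem [ACQ], and correlation inequalities obtained through the exclusion process. From these it derives tail bounds for spatial suprema, infima and increments, then two-time tail bounds, and finally the correlation bounds.

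Basu, Seppäläinen and Shen [BSS] later proved the analogous theorem for the inverse-gamma polymer; see also [BS]. They avoid exact distribution formulas by comparing with stationary models. Their proof needs moderate deviation estimates and a construction of barrier events.

### What is new

The main contribution is a simpler proof, with three features.

1. The adjacent case needs no separate analysis. In particular, the lower bound in (2) follows from the lower bound in (1) through the inequality $\rho(s,t)^2+\rho(t-s,t)^2\le1$.
2. The upper bounds use only second moments. The only special property of the equation that they need is the invariance of Brownian motion. There is no chaining or multiscale argument.
3. The lower bound in (1) follows from one truncation and Jensen's inequality. Exact solvability enters only through the one-point limit theorem, with no rate of convergence.

The theorem is also slightly stronger. In [CGH] the remote lower bound is proved only for sufficiently large $t_0$, and the authors ask whether it holds for every $t_0>0$. Theorem 1 shows that it does. The further tail estimates of [CGH] are neither used nor reproved here.

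**Conventions.** Constants $c,C\in(0,\infty)$ depend only on $t_0$ and may change from line to line. We write $\|\cdot\|$ for the $L^2(\mathbb P)$ norm and $x_\pm=\max(\pm x,0)$. Brownian motions are standard and two-sided.

## 2. The facts we use

Facts (I1)–(I3) are basic properties of the stochastic heat equation. Proofs are collected in [AJRS].

**(I1) Semigroup property.** The field $Z$ is continuous and strictly positive. The kernel $Z(s,\cdot\,;t,\cdot)$ depends only on the noise in $[s,t]\times\mathbb R$, and
$$Z(r,x;t,z)=\int Z(r,x;s,y)\,Z(s,y;t,z)\,dy\qquad(r<s<t).$$
For each fixed $t$, $Z(0,0;t,0)$ has finite moments of all real orders.

**(I2) Symmetries.** Translating $\xi$ translates $Z$. The law of $Z$ is invariant under spatial reflection, and under the time reversal $Z(a,x;b,y)\mapsto Z(t-b,y;t-a,x)$ for any $t$. The process $y\mapsto F_t(y)+y^2/(2t)$ is stationary.

**(I3) Total positivity.** For $x,y\ge0$,
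$$Z(0,x;t,y)\,Z(0,0;t,0)\ge Z(0,x;t,0)\,Z(0,0;t,y).$$

**(I4) Invariance of Brownian motion** ([BeG, FQ]; see [GQ] for a direct proof). Fix $t>0$ and $\theta\in\mathbb R$. Let $B$ be a Brownian motion independent of $\xi$, and put
$$h^\theta(y)=\log\int e^{B(x)+\theta x}Z(0,x;t,y)\,dx.$$
Then $y\mapsto h^\theta(y)-h^\theta(0)-\theta y$ is a Brownian motion.

**(I5) Clark–Ocone formula** (see [GP, Sections 2–3]). Let $\mathcal F_r$ be generated by the noise in $[0,r]\times\mathbb R$. For functionals $X,Y$ of the noise at positive times that lie in the Malliavin space $\mathbb D^{1,2}$,
$$\operatorname{Cov}(X,Y)=\int_0^\infty\!\!\int\mathbb E\Big[\mathbb E(D_{r,x}X\mid\mathcal F_r)\,\mathbb E(D_{r,x}Y\mid\mathcal F_r)\Big]\,dx\,dr.$$
Moreover $H_t\in\mathbb D^{1,2}$, and $D_{r,x}H_t$ is the polymer density
$$q_t(r,x)=\frac{Z(0,0;r,x)\,Z(r,x;t,0)}{Z(0,0;t,0)}\,\mathbf 1_{\{r<t\}}.$$

**(I6) One-point limit** [ACQ, Corollary 1.3]. As $t\to\infty$, $(2/t)^{1/3}(H_t+t/24)$ converges in law to the GUE Tracy–Widom distribution. The support of this distribution is unbounded above.

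## 3. Reduction to two estimates

For $0<s<t$, let $G(y)=\log Z(s,y;t,0)$ and $H_{s,t}=G(0)$. By (I1) and (I2), $G$ is a copy of $F_{t-s}$ independent of $F_s$. Define $R_{s,t}$ by
$$H_t=H_s+H_{s,t}+R_{s,t},\tag{3}$$
and set $H_{s,s}=R_{s,s}=0$. The semigroup property gives
$$R_{s,t}=\log\int e^{F_s(y)-F_s(0)+G(y)-G(0)}\,dy.\tag{4}$$
Time reversal gives
$$(H_t,\;H_{s,t},\;R_{s,t})\overset d=(H_t,\;H_{t-s},\;R_{t-s,t}).\tag{5}$$

**Proposition A.** *If $s\ge t_0$ and $t-s\ge t_0$, then*
$$\operatorname{Var}H_s\le Cs^{2/3},\qquad \|R_{s,t}\|\le C\min(s,t-s)^{1/3},\qquad \|(R_{s,t})_-\|\le C.$$

**Proposition B.** *If $s\ge t_0$, and either $t=s$ or $t-s\ge t_0$, then $\operatorname{Cov}(H_s,H_t)\ge cs^{2/3}$.*

**Proof of Theorem 1.** The two propositions give $c\tau^{2/3}\le\operatorname{Var}H_\tau\le C\tau^{2/3}$ for all $\tau\ge t_0$. By (3), independence and Cauchy–Schwarz, they also give
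$$cs^{2/3}\le\operatorname{Cov}(H_s,H_t)=\operatorname{Var}H_s+\operatorname{Cov}(H_s,R_{s,t})\le Cs^{2/3}.$$
This proves (1).

Since $0\le\rho\le1$, it suffices to prove (2) with $1-\rho^2$ in place of $1-\rho$. The upper bound follows from the linear regression identity, as in [BG]:
$$\big(1-\rho(s,t)^2\big)\operatorname{Var}H_t=\min_\lambda\operatorname{Var}(H_t-\lambda H_s)\le\operatorname{Var}(H_{s,t}+R_{s,t})\le C(t-s)^{2/3}.$$

For the lower bound, $H_s$ and $H_{s,t}$ are independent, so their standardized versions are orthonormal. Bessel's inequality, (5) and (1) give
$$1-\rho(s,t)^2\ge\operatorname{Corr}(H_{s,t},H_t)^2=\rho(t-s,t)^2\ge c\,(1-s/t)^{2/3}.\qquad\blacksquare$$

## 4. Proof of Proposition A

This section uses only (I1)–(I4).

### 4.1 The negative part

**Lemma 2.** *Let $U$ be a continuous process such that the law of $U(z+\cdot)-U(z)$ does not depend on $z$. Let $\kappa>0$ and*
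$$R=\log\int e^{U(y)-U(0)-\kappa y^2}\,dy.$$
*Then $\|R_-\|^2\le e^\kappa$.*

**Proof.** We have $R_-^2\le e^{-R}\le e^{\kappa}e^{U(0)}/\int_{-1}^1e^{U}$. Averaging over shifts $z\in[0,1]$ gives
$$\mathbb E\,\frac{e^{U(0)}}{\int_{-1}^1e^U}=\mathbb E\int_0^1\frac{e^{U(z)}}{\int_{z-1}^{z+1}e^U}\,dz\le\mathbb E\int_0^1\frac{e^{U(z)}}{\int_0^1e^U}\,dz=1.\qquad\blacksquare$$

Apply this to (4), with
$$\kappa=\frac1{2s}+\frac1{2(t-s)}\le\frac1{t_0},\qquad U(y)=F_s(y)+G(y)+\kappa y^2.$$
Here $U$ is a sum of two independent stationary processes. Hence $\|(R_{s,t})_-\|\le C$, which is the third bound of Proposition A.

### 4.2 The stationary height

Let $B$ be a Brownian motion independent of $\xi$, and define
$$S_t(\theta)=\log\int e^{F_t(y)+B(y)+\theta y}\,dy,\qquad S_t=S_t(0),\qquad m_t=\mathbb ES_t.$$
The variable $S_t$ is in $L^2$. Indeed, $\mathbb Ee^{S_t}=\mathbb Ee^{H_t}\int e^{-y^2/(2t)+|y|/2}\,dy<\infty$, and $S_t\ge\int_0^1(F_t+B)$ by Jensen's inequality.

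By time reversal, the process $\theta\mapsto S_t(\theta)$ has the same law as the process $\theta\mapsto h^\theta(0)$ of (I4). Substituting $y=\theta t+z$ and using the stationarity in (I2), we also get
$$S_t(\theta)-\tfrac12\theta^2t-B(\theta t)\overset d=S_t.\tag{6}$$

The next bound is due to Balázs, Quastel and Seppäläinen [BQS]. We include a proof, which is a variant of the one by Gu and Komorowski [GK].

**Lemma 3.** *For $t\ge t_0$, $\operatorname{Var}S_t\le Ct^{2/3}$.*

**Proof.** Let $v=\operatorname{Var}S_t$ and $k(y)=h^0(y)-B(y)$. Then $k(y)$ is the functional $k(0)=h^0(0)$ evaluated on the white noises $(\xi,dB)$ translated by $y$. Approximating $k(0)$ in $L^2$ by functionals of the noises in a bounded spatial window shows that $\operatorname{Cov}(k(y),k(0))\to0$ as $y\to\infty$.

Let $\mu$ be the random probability measure with density $e^{B(x)-h^0(0)}Z(0,x;t,0)$, and let $y>0$. By (I4), $B(y)+k(y)-k(0)$ has the same variance as $B(y)$. Therefore
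$$
\begin{aligned}
\tfrac12\operatorname{Var}\big(k(y)-k(0)\big)&=\operatorname{Cov}\big(B(y),\,k(0)-k(y)\big)\\
&=\operatorname{Cov}\big(B(y)+B(-y),\,k(0)\big)\\
&=\mathbb E\int\min(|x|,y)\,\mu(dx).
\end{aligned}
$$
The second equality is translation invariance. The third is Gaussian integration by parts: differentiate at $\lambda=0$ the Cameron–Martin formula for the bounded shift $B(x)\mapsto B(x)+\lambda\min(|x|,y)$. Letting $y\to\infty$ gives $v=\mathbb E\int|x|\,\mu(dx)$.

For $\theta>0$, Jensen's inequality gives
$$\theta\int|x|\,\mu(dx)\le\log\int(e^{\theta x}+e^{-\theta x})\,\mu(dx)\le\log2+\sum_\pm\big|h^{\pm\theta}(0)-h^0(0)\big|.$$
Taking expectations and using (6),
$$\theta v\le\log2+\theta^2t+2\sqrt{\theta t}+4\sqrt v.$$
Choose $\theta=t^{-1/3}$. Then $w=t^{-1/3}\sqrt v$ satisfies $w^2\le C+4w$, so $w\le C$. $\blacksquare$

All exceptional probabilities below are bounded in terms of one function. For $\theta>0$, let
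$$\varepsilon_t(\theta)=\mathbb P\big(|S_t-m_t|>\theta^2t/16\big)+\mathbb P\big(|B(\theta t)|>\theta^2t/16\big).$$
By (6),
$$\mathbb P\Big(\big|S_t(\eta)-m_t-\tfrac12\eta^2t\big|>\tfrac18\theta^2t\Big)\le\varepsilon_t(\theta)\qquad\text{for }\eta\in\{0,\theta,-\theta\}.\tag{7}$$
So, with probability at least $1-3\varepsilon_t(\theta)$,
$$\tfrac14\theta^2t\le S_t(\pm\theta)-S_t\le\tfrac34\theta^2t\qquad\text{for both signs.}\tag{8}$$

**Lemma 4.** *Let $T\ge s\ge t_0$. Suppose that a random variable $X$ satisfies*
$$\mathbb P(X>4\theta^2s)\le C\big(\varepsilon_s(\theta)+\varepsilon_T(\theta)\big)$$
*for all $\theta>0$ with $\theta^2s\ge\max(8,s^{1/3})$. Then $\|X_+\|\le Cs^{1/3}$.*

**Proof.** Let $N$ be standard normal. For $t\ge t_0$, Lemma 3 gives
$$\int_0^\infty4\theta^3\varepsilon_t(\theta)\,d\theta=\mathbb E\Big(\frac{16|S_t-m_t|}{t}\Big)^2+\mathbb E\Big(\frac{16|N|}{\sqrt t}\Big)^{8/3}\le Ct^{-4/3}.$$
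Hence
$$
\begin{aligned}
\|X_+\|^2&=16s^2\int_0^\infty4\theta^3\,\mathbb P(X>4\theta^2s)\,d\theta\\
&\le16\max(8,s^{1/3})^2+Cs^2\big(s^{-4/3}+T^{-4/3}\big)\le Cs^{2/3}.\qquad\blacksquare
\end{aligned}
$$

### 4.3 Comparison with Brownian motion

The next lemma is a continuum version of the comparison with stationary profiles introduced by Cator and Pimentel [CP] and used in [FO, BSS].

**Lemma 5.** *Let $\theta>0$ and $\theta^2t\ge8$. One can couple $F_t$ with a Brownian motion $W$ so that, with probability at least $1-3\varepsilon_t(\theta)$,*
$$e^{F_t(y)-F_t(0)}\le2e^{W(y)+\theta y}\qquad\text{for all }y\ge0.$$

**Proof.** Take $W(y)=h^\theta(y)-h^\theta(0)-\theta y$, which is a Brownian motion by (I4). For $y\ge0$, (I3) gives
$$
\begin{aligned}
e^{h^\theta(y)}&\ge e^{F_t(y)-F_t(0)}\int_0^\infty e^{B(x)+\theta x}Z(0,x;t,0)\,dx\\
&\ge e^{F_t(y)-F_t(0)}\big(e^{h^\theta(0)}-e^{h^0(0)}\big).
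\end{aligned}
$$
The second inequality holds because the omitted integral over $x<0$ is at most $e^{h^0(0)}$. By (8), $h^\theta(0)-h^0(0)\ge2$ with probability at least $1-3\varepsilon_t(\theta)$. On that event the last bracket is at least $\frac12e^{h^\theta(0)}$. $\blacksquare$

**Lemma 6.** *For $t\ge t_0$, $\|H_t-m_t\|\le Ct^{1/3}$.*

**Proof.** By Lemma 3, it suffices to bound the norm of
$$S_t-H_t=\log\int e^{F_t(y)-F_t(0)+B(y)}\,dy.$$
Lemma 2, with $\kappa=1/(2t)$ and $U(y)=F_t(y)+B(y)+\kappa y^2$, gives $\|(S_t-H_t)_-\|\le C$.

For the positive part, let $\theta>0$ satisfy $u:=\theta^2t\ge\max(8,t^{1/3})$, and put $L=\theta t$. On the event (8),
$$\int_{|y|>L}e^{F_t(y)+B(y)}\,dy\le e^{-\theta L}\big(e^{S_t(\theta)}+e^{S_t(-\theta)}\big)\le2e^{-u/4}e^{S_t}\le\tfrac12e^{S_t}.$$
On that event, therefore,
$$e^{S_t-H_t}\le2\int_{-L}^Le^{F_t(y)-F_t(0)+B(y)}\,dy.\tag{9}$$

By the reflection principle, a Brownian motion exceeds $u$ somewhere on $[0,L]$ with probability $\mathbb P(|B(L)|>u)\le\varepsilon_t(\theta)$. Apply this to $B$ and to the $W$ of Lemma 5. Outside an event of probability at most $5\varepsilon_t(\theta)$, the integrand in (9) is then at most $2e^{3u}$ on $[0,L]$. By reflection symmetry, the same holds on $[-L,0]$.

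Since $L=\sqrt{ut}\le u^2$ and $u\ge8$, we have $8Le^{3u}\le e^{4u}$. Thus
$$\mathbb P(S_t-H_t>4\theta^2t)\le13\,\varepsilon_t(\theta).$$
Lemma 4, with $s=T=t$, finishes the proof. $\blacksquare$

Lemma 6 gives the first bound of Proposition A.

### 4.4 The positive part

It remains to bound $\|(R_{s,t})_+\|$. By (5) we may assume that $s\le T:=t-s$. Write
$$e^{H_t-H_{s,t}}=J_++J_-,\qquad J_\pm=\int_{\pm y>0}e^{F_s(y)+G(y)-G(0)}\,dy.$$

Let $\theta>0$ satisfy $u:=\theta^2s\ge8$. Then also $\theta^2T\ge8$. Since $G$ is a copy of $F_T$ independent of $F_s$, we may couple it with a Brownian motion $W$ as in Lemma 5, keeping the pair $(G,W)$ independent of $F_s$. Outside an event of probability at most $3\varepsilon_T(\theta)$,
$$J_+\le2\int e^{F_s(y)+W(y)+\theta y}\,dy.$$
The integral on the right has the law of $e^{S_s(\theta)}$. By (7), it exceeds $e^{m_s+u}$ with probability at most $\varepsilon_s(\theta)$.

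By reflection symmetry, $J_-$ has the same law as $J_+$. Since $4e^u\le e^{4u}$, we obtain
$$\mathbb P\big(H_t-H_{s,t}-m_s>4\theta^2s\big)\le6\varepsilon_T(\theta)+2\varepsilon_s(\theta).$$
Lemmas 4 and 6 now give
$$\|(R_{s,t})_+\|\le\|(H_t-H_{s,t}-m_s)_+\|+\|H_s-m_s\|\le Cs^{1/3}.$$
This completes the proof of Proposition A. $\blacksquare$

## 5. Proof of Proposition B

**Large $s$.** As in [CGH], the idea is to combine positive association with the chance that $H_s$ is unusually large. Here one truncation suffices.

The densities $q_s$ and $q_t$ are nonnegative. So (I5) and the chain rule give
$$\operatorname{Cov}\big(\phi(H_s),H_t\big)\ge0\tag{10}$$
for every nondecreasing $C^1$ function $\phi$ with bounded derivative. By uniform approximation, (10) holds for every nondecreasing Lipschitz $\phi$.

Write $R=R_{s,t}$ and $Y=H_s-\mathbb EH_s$. By Proposition A, there is $K=K(t_0)$ such that $\mathbb ER\le a:=Ks^{1/3}$. Put $V=(Y-a)_+$, so that $Y=\min(Y,a)+V$. Using (10), then (3) and the independence of $V$ and $H_{s,t}$, we get
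$$
\begin{aligned}
\operatorname{Cov}(H_s,H_t)&\ge\operatorname{Cov}(V,H_t)=\mathbb E\big[V\,(Y+R-\mathbb ER)\big]\\
&\ge\mathbb E\big[V(Y-a)\big]-\mathbb E[VR_-]\\
&\ge\|V\|\,\big(\|V\|-\|R_-\|\big).
\end{aligned}\tag{11}
$$

We now bound $\|V\|$ from below. Since $\operatorname{Var}H_s\le Cs^{2/3}$, the mean of $H_s$ is within $Cs^{1/3}$ of any median. So (I6) gives $\mathbb EH_s\le-s/24+Cs^{1/3}$ for large $s$. Using (I6) again, for large $s$,
$$\mathbb P\big(V>s^{1/3}\big)\ge\mathbb P\big(H_s+s/24>(C+K+1)s^{1/3}\big)\ge c.$$
Hence $\|V\|\ge cs^{1/3}$, whereas $\|R_-\|\le C$ by Proposition A. By (11), there is $s_1=s_1(t_0)$ such that $\operatorname{Cov}(H_s,H_t)\ge cs^{2/3}$ whenever $s\ge s_1$.

**Bounded $s$.** For $t_0\le s\le s_1$, it suffices to show that $\operatorname{Cov}(H_s,H_t)\ge c$. Let $\Lambda=[t_0/3,2t_0/3]\times[-1,1]$. For $(r,x)\in\Lambda$ and any $\tau\ge t_0$, the stationarity in (I2) gives
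$$\mathbb E\log q_\tau(r,x)=-\mathbb ER_{r,\tau}-\frac{x^2}{2r}-\frac{x^2}{2(\tau-r)}\ge-C.$$
The inequality follows from Proposition A with $t_0/3$ in place of $t_0$, and it is uniform in $\tau$.

For $X=H_s$ and $Y=H_t$, the integrand in (I5) is nonnegative, so we may restrict the integral to $\Lambda$. Apply Jensen's inequality first to the conditional expectations and then to the outer expectation. This gives
$$\operatorname{Cov}(H_s,H_t)\ge\iint_\Lambda\exp\big(\mathbb E\log q_s(r,x)+\mathbb E\log q_t(r,x)\big)\,dx\,dr\ge c.$$
This proves Proposition B and completes the proof of Theorem 1. $\blacksquare$
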